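# Stability of the first-order transition in the frustrated Ising ladder against arbitrary weak local catalysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether nonstoquastic catalysts can remove topological bottlenecks in quantum annealing has so far been studied by approximate and numerical methods. We answer this question rigorously for weak local catalysts on the frustrated Ising ladder. At large but finite frustration $K$, the first-order transition survives every translation-invariant finite-range perturbation weaker than a fixed fraction of $K$, with arbitrary signs and complex phases. We locate the phase boundary up to $O(1/K)$ and bound the minimum gap from above by an exponential in the length $L$. For stoquastic catalysts we prove a matching lower bound. With a transverse field $\Gamma$, the gap is $\exp\{-L[\ln(K/\Gamma)+O(1)]\}$ for $XX$ interactions on the top row. Interactions on both rows halve the leading decay rate, and no choice of signs improves it further. The proof assumes neither a gap within the competing phases nor a growing energy barrier between them. Translation invariance cannot be dropped: arbitrarily weak site-dependent fields give a path with a constant gap.

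## I. Introduction

Quantum annealing searches for the ground state of a classical Ising Hamiltonian by slowly removing quantum fluctuations [1,2]. Its running time is governed by the smallest gap along the path, which is typically exponentially small at a first-order transition. One proposed remedy is a catalyst, an additional interaction that is present only at intermediate times.

A Hamiltonian whose off-diagonal matrix elements are real and nonpositive is called stoquastic [3]. Throughout this paper the term refers to the computational basis. Nonstoquastic $XX$ catalysts remove or soften the bottleneck in some models [4,5], but often give no benefit [6].

The frustrated Ising ladder of Laumann *et al.* [7] is a natural test case, because its two phases lie in different topological sectors of a dimer model. Takada *et al.* [8] added $XX$ interactions of both signs. They found that the first-order transition persists, using a variational real-space renormalization group (RG) at $K=\infty$ and density-matrix renormalization group (DMRG) calculations on finite ladders. They also argued heuristically that the gap scales as $(\Gamma/K)^L$, and asked whether diabatic or dissipative dynamics changes the picture. Zhang *et al.* [9] recently gave perturbative and numerical evidence for a similar obstruction in two dimensions, where a two-body catalyst halves the order at which the sectors mix. To our knowledge, none of these conclusions has been proved for the ladder at finite $K$.

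The available rigorous methods do not apply directly. Quantum Pirogov-Sinai theory [10] treats finitely many classical ground states, or a degeneracy that is lifted by an effective classical interaction [11]. One sector of the ladder is instead exponentially degenerate and carries a fully quantum Hamiltonian, which can be gapless. Yin and Lucas [12] handle gapless phases through a quantum Peierls condition. Their method needs a macroscopic energy barrier, and they point out that it leaves out barriers of order one. In the ladder the barrier is just two domain walls. Recent proofs of small annealing gaps [13] concern other models with a stoquastic driver.

In this paper we prove the conclusion of Ref. [8] at finite $K$ and extend it from $XX$ interactions to all weak translation-invariant catalysts of finite range. We also determine the leading decay rate of the gap. The main tool is an expansion in the world lines of defects alone. All other degrees of freedom are summed exactly and bounded in operator norm, so neither their spectrum nor their signs matter.

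Section II defines the model. Section III describes the low-energy states and the phase diagram, and Sec. IV treats the gap and the dynamics. Section V concludes. The proofs are given in the Appendices.

## II. Model

### A. Definition of the model

The ladder has a top row t, a bottom row b, and an even number $L$ of rungs, with periodic boundary conditions. Its Hamiltonian is

$$
H=KH_0+V,\qquad H_0=\sum_{i=1}^L k_{i,i+1},\qquad V=\sum_{x=1}^L v_x , \tag{1}
$$

where

$$
k_{i,j}=2+Z_{\mathrm t,i}Z_{\mathrm t,j}-Z_{\mathrm b,i}Z_{\mathrm b,j}-\tfrac12Z_{\mathrm t,i}(1+Z_{\mathrm b,i})-\tfrac12Z_{\mathrm t,j}(1+Z_{\mathrm b,j}).
$$

The Hermitian operator $v_x$ acts on the rungs $x,\dots,x+r-1$ and satisfies $\|v_x\|\le\varepsilon$. We require $v_{x+2}$ to be the translate of $v_x$, so period two is allowed, and we take $L\ge 2r+4$. Otherwise $v_x$ is arbitrary. The model of Ref. [8] is, up to a constant, the case $r=2$ with

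$$
v_i=\tfrac U2Z_{\mathrm b,i}-\Gamma_{\mathrm t}X_{\mathrm t,i}-\Gamma_{\mathrm b}X_{\mathrm b,i}-\Xi_{\mathrm{tt}}X_{\mathrm t,i}X_{\mathrm t,i+1}-\Xi_{\mathrm{bb}}X_{\mathrm b,i}X_{\mathrm b,i+1}-\Xi_{\mathrm{tb}}X_{\mathrm t,i}X_{\mathrm b,i}. \tag{2}
$$

We call $H$ *admissible* if $\varepsilon\le\delta_rK$, where $\delta_r>0$ is a sufficiently small constant. Both $\delta_r$ and the constants denoted by $C$ depend only on $r$.

Let $\lambda$ be the smallest number such that every matrix element of $v_x$ that flips $j\ge1$ bottom spins has modulus at most $K\lambda^j$. In general $\lambda\le(\varepsilon/K)^{1/r}$. For Eq. (2),

$$
\lambda=\max\Big\{|\Gamma_{\mathrm b}|/K,\ |\Xi_{\mathrm{tb}}|/K,\ \sqrt{|\Xi_{\mathrm{bb}}|/K}\Big\}.
$$

### B. Defects and topological sectors

By a *bond* we mean a pair of neighboring rungs. The penalty $k$ vanishes in two cases:

- Both bottom spins are up, and the top spins are not both down.
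- Both bottom spins are down, and the top spins are antiparallel.

Any other bond is a *defect*. A defect with antiparallel bottom spins is a *wall* and has $k\in\{1,3,5\}$. The remaining defects have $k\in\{2,4\}$.

Give rung $i$ the label $w_i=0$ if its bottom spin is up, and $w_i=(-1)^iZ_{\mathrm t,i}$ otherwise. This label can change only across a defect. The defect-free configurations therefore form a columnar sector, $w=0$, and two staggered configurations, $w=\pm1$ [7]. The restriction of $V$ to these configurations is the dimer model.

We write $M=\sum_iZ_{\mathrm b,i}$ and let $P$ project onto $M>0$. The ground-state energy is $E_0$.

## III. Contour analysis

### A. Low-energy states

Let $\Pi$ project onto the eigenstates with energy at most $E_0+K/4$, which we call the low-energy window. For a configuration $z$ of the bottom row, let $P_z$ be the corresponding projector and $d(z)$ the number of minority spins.

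**Theorem 1.** *For every admissible $H$ and every $z$,*

$$
\|P_z\Pi\|\le(C_0\lambda)^{d(z)},\qquad C_0=(r+1)2^{7r+10}. \tag{3}
$$

The bound is uniform in $L$ and holds at the transition itself. Every low-energy state thus consists of a part with the bottom row almost up, a part with it almost down, and an exponentially small remainder.

The proof in Appendix A has two ingredients. First, pinning $n$ defects raises the energy by at least a constant times $nK$ above the *true* ground-state energy. This plays the role of the quantum Peierls condition of Ref. [12]. No symmetry relates the two phases here, so we establish it by induction on the length. Second, the walls of $z$ can disappear in imaginary time only after sweeping over $d(z)$ spins, and each of these spins contributes a factor of order $\lambda$.

### B. Phase diagram

Write $V=V'+(U/2)M$. Let $e_{\rm col}$ and $e_{\rm stag}$ be the ground-state energies per rung of $V'$ restricted to the columnar and staggered configurations, in the limit $L\to\infty$.

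**Theorem 2.** *Let $\varepsilon\le\delta_rK$, $\|v'_x\|\le\varepsilon/4$, and $|U|<3\varepsilon/2$. There is a number $U_c$, depending continuously on $V'$, such that in the ground state, as $L\to\infty$,*

$$
\langle M\rangle/L\ge1-C\lambda^2\quad(U<U_c),\qquad \langle M\rangle/L\le-1+C\lambda^2\quad(U>U_c).
$$

*The derivative of the ground-state energy density with respect to $U$ jumps at $U_c$, and*

$$
|U_c-(e_{\rm stag}-e_{\rm col})|\le8(r+1)\varepsilon^2/K. \tag{4}
$$

The proof is in Appendix B. The first-order boundary has no end point within this region.

An ordinary anneal must cross this boundary. Fix $U>0$ and a catalyst of bounded strength that vanishes at the end of the anneal. Set $\Gamma_{\mathrm t}=\Gamma_{\mathrm b}=\Gamma$. A trial state whose top spins point alternately along $z$ and $x$ gives $e_{\rm col}\le-\Gamma/2+O(1)$, while $e_{\rm stag}=O(1)$. For sufficiently large $K$ we therefore have $U_c>U$ at some admissible $\Gamma$, and $U_c=0$ at the end.

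For Eq. (2), $e_{\rm stag}=0$ and $e_{\rm col}$ depends only on $\Gamma_{\mathrm t}$ and $\Xi_{\mathrm{tt}}$. Appendix B evaluates the following points of the $K\to\infty$ boundary exactly:

$$
\Big(\frac{\Gamma_{\mathrm t}}U,\frac{\Xi_{\mathrm{tt}}}U\Big)=\Big(0,\pm\frac1{2|\cos x_*|}\Big)\quad\text{and}\quad\Big(\sqrt2,\frac12\Big). \tag{5}
$$

Here $x_*\approx4.4934$ is the first positive root of $\tan x=x$, so $|\Xi_{\mathrm{tt}}|/U\approx2.30$ at $\Gamma_{\mathrm t}=0$. The RG of Ref. [8] gives $4.24$ for this number, and its DMRG value at $K/U=5$ is $2.65$.

## IV. Energy gap

### A. Catalysts of arbitrary sign

The two staggered states are degenerate, and an anneal conserves momentum. We therefore bound the gap inside a symmetry sector.

**Theorem 3.** *Let $H(s)$, $0\le s\le1$, be a continuous admissible path with $\lambda(s)\le\lambda$. Let $\mathcal S$ be a subspace invariant under $M$ and all $H(s)$, whose lowest level stays in the low-energy window. Suppose that the lowest state in $\mathcal S$ has $\langle P\rangle\ge1/2$ at $s=0$ and $\langle P\rangle\le1/2$ at $s=1$. Then the minimum gap within $\mathcal S$ satisfies*

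$$
\Delta_{\min}\le K(16C_0\lambda)^L. \tag{6}
$$

The path may depend on $L$. For large $L$, the condition on $\langle P\rangle$ holds whenever the end points are fixed on opposite sides of $U_c$ (Appendix B). The window condition expresses that the anneal follows a low-energy level. It is automatic for the full Hilbert space. For stoquastic $V$ it is also automatic for the sector that is symmetric under the lattice symmetries of $H$, by the Perron-Frobenius theorem.

### B. Stoquastic catalysts

**Theorem 4.** *Let $V$ be stoquastic, $\varepsilon\le K$, and $0<\theta\le1$. Suppose that every matrix element of $V$ that flips exactly one spin is at most $-\theta\varepsilon$. Then the gap of $H$ in the full Hilbert space satisfies*

$$
\Delta\ge\varepsilon\,(c\varepsilon/K)^L,
$$

*where $c>0$ depends only on $\theta$. If the same condition also holds for every flip of two neighboring spins in one row, then*

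$$
\Delta\ge\varepsilon\,(c\varepsilon/K)^{L/2}.
$$

Theorems 3 and 4 are proved in Appendix C. Together they fix the leading behavior of the decay rate $\alpha$, by which we mean any limit point of $-L^{-1}\ln\Delta_{\min}$.

Consider Eq. (2) with $\Gamma_{\mathrm t}=\Gamma_{\mathrm b}=\Gamma$ and with $U$ and all $\Xi$ of order at most $\Gamma$. Take a stretch of the path that crosses the transition and on which $\Gamma$ varies by a bounded factor. As $K/\Gamma\to\infty$ we obtain:

| Catalyst | Stoquastic signs | Arbitrary signs |
|---|---|---|
| $\Xi_{\mathrm{bb}}=0$ | $\alpha=\ln(K/\Gamma)+O(1)$ | $\alpha\ge\ln(K/\Gamma)-O(1)$ |
| $\Xi_{\mathrm{tt}}$ and $\Xi_{\mathrm{bb}}$ comparable to $\Gamma$ | $\alpha=\frac12\ln(K/\Gamma)+O(1)$ | $\alpha\ge\frac12\ln(K/\Gamma)-O(1)$ |

The upper left entry proves the scaling proposed in Refs. [7,8]. The leading rate is set by the number of bottom spins that one term can flip, and stoquastic catalysts already attain it. Nonstoquastic signs can lower $\alpha$ only by a bounded amount, which is compatible with the reduction observed in Ref. [8].

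### C. Diabatic and dissipative evolution

Let $\rho(t)$ obey a Lindblad equation whose Hamiltonian is admissible at each time, with $\lambda(t)\le\lambda$ and otherwise arbitrary time dependence. Let each jump operator $J_a$ act on at most $r$ rungs, with $\sum_a\|J_a\|^2\le\gamma L$. Write $p(t)=\operatorname{Tr}\rho(t)P$, and let $q(t)=\operatorname{Tr}\rho(t)[1-\Pi(t)]$ be the weight outside the window. Appendix C shows that

$$
|p(T)-p(0)|\le2(\varepsilon+2\gamma)L\int_0^T\Big[q(t)+2^L(C_0\lambda)^{L-2r}\Big]dt. \tag{7}
$$

Diabatic transitions and relaxation among the levels in the window therefore cannot change the sector in subexponential time. A faster protocol must populate states more than $K/4$ above the ground state. This partly answers the question raised in Ref. [8].

### D. Inhomogeneous fields

Spatially inhomogeneous driving avoids transitions in other models [14]. In the ladder it shows that the periodicity assumption is necessary.

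**Theorem 5.** *Let $0<h\le K$. For all sufficiently large even $L$ there is a path $KH_0+V(s)$ from a columnar to a staggered ground state whose gap is at least a constant $g(K,h)>0$. Here $V(s)$ consists of site-dependent single-spin fields of magnitude at most $h$, and both end points have period two.*

The path, constructed in Appendix D, nucleates a staggered domain and drags one wall around the ladder. For small $h$, every admissible path between the same end points obeys Eq. (6). The construction uses knowledge of the target state, so it delimits Theorem 3 and is not an optimization algorithm.

## V. Summary and Conclusions

We have proved that the first-order transition of the frustrated Ising ladder survives all sufficiently weak translation-invariant catalysts of finite range. For $XX$ catalysts we have determined the best achievable decay rate of the gap up to an additive constant, and shown that nonstoquasticity does not improve its leading term.

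Theorems 1 and 3 use only three properties of the ladder. Defects have a positive penalty, the label $w$ changes only at defects, and rungs with equal labels can be joined by a short defect-free buffer. The same proofs, with other constants, therefore apply to any nearest-neighbor classical chain whose graph of unpenalized pairs is a disjoint union of strongly connected aperiodic components. Any two-coloring of the components can replace the bottom spin.

Our constants are far from optimal and do not reach the value $K/U=5$ used in the DMRG study of Ref. [8]. We also do not treat catalysts comparable to $K$ or catalysts of infinite range. The latter can behave differently, since an all-to-all antiferromagnetic $XX$ term removes jumps of the transverse magnetization in finite-dimensional models [15]. Whether such a term gives the ladder a polynomial gap remains open.

## Appendix A: Derivation of the bound on low-energy states

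We choose $\delta_r$ so small that $\varepsilon\le K/C_0$ and $16C_0\lambda\le1$. Appendix B imposes one further condition of this kind.

Besides the ring, we use segments $[i,j]$ of the infinite ladder. The Hamiltonian of a segment contains the penalties of its bonds and those $v_x$ that are supported in $[i+1,j-1]$. The states of its two end rungs are conserved.

Let $B_x$ be the set of $r+1$ bonds that meet the support of $v_x$. For a set $D$ of bonds, let $Q_D$ project onto the configurations in which every bond of $D$ is a defect. Define

$$
H_D=KH_0+\sum_{x:\,B_x\cap D=\emptyset}v_x .
$$

This operator commutes with $Q_D$, and $H_\emptyset=H$. The condition we need is

$$
H_D\ge E+\tfrac K2|D|\quad\text{on the range of }Q_D,\ \text{for every }D\ne\emptyset. \tag{A1}
$$

### 1. Expansion in defect lines

We start from the Dyson series, as in Ref. [10]. Write $V$ as a sum of *moves* $a\,|\eta\rangle\langle\eta'|$ with $|a|\le\varepsilon$. A move at position $x$ specifies configurations $\eta,\eta'$ of the rungs $x-1,\dots,x+r$ that agree on the two outer rungs. The case $\eta=\eta'$ is included. A move thus specifies all defects in $B_x$ before and after it acts. A given bond belongs to $B_x$ for at most $N_r=(r+1)4^{2r+2}$ moves.

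Fix a set $S$ of configurations, with projector $P_S$. Fix also a nonempty set $R$ of bonds that are defects in every member of $S$. The absolutely convergent series for $P_S\exp[-\tau(H-E)]$ is a sum over histories $\sigma(t)$, $0\le t\le\tau$, with $\sigma(0)\in S$. Time increases from left to right in operator products. An *event* is a move together with its time, and it *touches* the bonds in $B_x$.

For each bond, cut the time axis at the events that touch it. A piece on which the bond is a defect is a *line*. Two lines are connected if they end at a common event. The lines that start at $t=0$ on $R$ are the *roots*.

The *diagram* of a history consists of all lines connected to a root through a chain of lines, together with the events at which these lines end. Let these events have times $s_1<\dots<s_n$, and put $s_0=0$ and $s_{n+1}=\tau$. Let $D_j$ be the set of bonds that carry a line of the diagram during $(s_j,s_{j+1})$. Connectivity to the roots implies $D_j\neq\emptyset$ for $j<n$. We call the diagram *closed* if $D_n=\emptyset$, and *open* otherwise.

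**Lemma 1.** *Consider the ring, or a segment with fixed end rungs, and assume (A1). For every unit vector $\psi$ in the spectral subspace $H\le E$,*

$$
\|P_S\psi\|\le\sum_{n\ge1}\Big(\frac{C_0}{2K}\Big)^n A_n. \tag{A2}
$$

*Here $A_n$ is the maximum of $|a_1\cdots a_n|$ over closed diagrams with $n$ events, and $A_n=0$ if there are none.*

*Proof.* A history has a given diagram if and only if three conditions hold:

1. The bonds of $D_0$ are defects at $t=0$.
2. The history contains the events of the diagram.
3. No other event during $(s_j,s_{j+1})$ touches $D_j$.

Necessity follows from the definition. Conversely, these conditions make every line of the diagram a line of the history. No further line can be attached to one of its events, because the move already specifies all defects in $B_x$ on both sides.

We can therefore sum over all other events exactly. The contribution of the diagram is

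$$
P_S\,G_0(-a_1O_1)G_1\cdots(-a_nO_n)G_n,\qquad G_j=Q_{D_j}\exp[-(s_{j+1}-s_j)(H_{D_j}-E)], \tag{A3}
$$

where $a_jO_j$ is the $j$th move and $\|O_j\|=1$.

Apply Eq. (A3) to $\phi=\exp[\tau(H-E)]\psi$, which has norm at most one. The sum over diagrams then equals $P_S\psi$. For a closed diagram, $G_n\phi=\exp[s_n(H-E)]\psi$ also has norm at most one. All factors $G_j$ with $D_j\ne\emptyset$ are bounded by (A1). Each diagram thus contributes a vector of norm at most

$$
|a_1\cdots a_n|\exp(-K\Lambda/2),
$$

where $\Lambda$ is the total duration of its lines.

To count diagrams, explore each one breadth first from its roots, using a fixed ordering rule. There are $|R|$ root slots. Each event has $2(r+1)$ slots, one for each bond of $B_x$ and each direction of time. For each slot, record whether it carries a line to a new event. If it does, record the move and the duration of that line.

This record determines the diagram. There are at most $2^{|R|+2(r+1)n}$ patterns of answers and $N_r^n$ choices of moves. The change of variables from event times to the $n$ recorded durations has unit Jacobian. Hence

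$$
\sum_{\text{diagrams with }n\text{ events}}\int ds_1\cdots ds_n\,\exp(-K\Lambda/4)\le2^{|R|}\Big(\frac{4^{r+2}N_r}{K}\Big)^n. \tag{A4}
$$

An open diagram has $\Lambda\ge\tau$. Since $\varepsilon\le K/C_0$, all open diagrams together contribute at most $2^{|R|+1}\exp(-K\tau/4)$, which vanishes as $\tau\to\infty$.

In a closed diagram every root ends at an event, so $|R|\le(r+1)n$. Equation (A2) now follows from Eq. (A4) and $2^{r+1}4^{r+2}N_r=C_0/2$. ∎

### 2. Energy of pinned defects

**Lemma 2.** *The ring satisfies (A1) with $E=E_0+K/4$.*

*Proof.* Put $A=r+5$, so that $3A\varepsilon\le K/4$. Let $E[i,j]$ be the ground-state energy of a segment.

*Cutting.* Removing a bond discards a nonnegative penalty and at most $r+1$ terms of $V$. Thus

$$
E[i,j]\ge E[i,m]+E[m+1,j]-(r+1)\varepsilon .
$$

By Fekete's lemma, $e_0=\lim E[1,\ell]/\ell$ exists along even $\ell$. It satisfies $|e_0|\le\varepsilon$ and

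$$
E[1,\ell]\le e_0\ell+(r+1)\varepsilon\qquad(\ell\text{ even}). \tag{A5}
$$

*Equal end labels.* Take a state of energy $E'$ on a segment of length $\ell$, with fixed end rungs that have the same label $w$. Join translated copies of it by buffers of $\beta\in\{1,2\}$ rungs, where $\ell+\beta$ is even. For $w=0$ the buffer has all spins up, and for $w=\pm1$ it continues the staggered pattern.

None of the new bonds is a defect, and each period contains at most $r+3$ new terms of $V$. Hence $e_0(\ell+\beta)\le E'+(r+3)\varepsilon$, which gives

$$
E'\ge e_0\ell-A\varepsilon. \tag{A6}
$$

*Unequal end labels.* We show by induction on $\ell$ that all energies now exceed $e_0\ell+K/4$. The case $\ell=1$ is vacuous.

By the induction hypothesis and Eq. (A6), every shorter segment, of length $\ell'$, has energy at least $e_0\ell'-A\varepsilon$. A nonempty set $D$ cuts our segment into $|D|+1$ shorter ones. On the range of $Q_D$,

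$$
H_D\ge K|D|+e_0\ell-(|D|+1)A\varepsilon\ge e_0\ell+\tfrac K4+\tfrac K2|D| .
$$

So Lemma 1 applies with $E=e_0\ell+K/4$. Take $S$ to be a single configuration and $R$ its set of defects, which is nonempty.

Assign the charge $w_{i+1}-w_i$ to the bond $(i,i+1)$. Only defects carry charge. A move preserves the total charge in $B_x$, since this total equals $w_{x+r}-w_{x-1}$. At an event of the diagram, all defects in $B_x$ belong to the diagram. The total charge of $D_j$ is therefore independent of $j$.

For $j=0$ this charge is the difference of the end labels, which is nonzero. No closed diagram exists, and Eq. (A2) makes every component of $\psi$ vanish. Hence there is no state with energy at most $E$, which completes the induction.

*The ring.* By Eq. (A5) and the previous step, a ground state of $[1,L-2]$ with fixed ends has equal end labels. Closing it with a two-rung buffer gives $E_0\le e_0L+2A\varepsilon$.

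A nonempty $D$ cuts the ring into $|D|$ segments. On the range of $Q_D$,

$$
H_D\ge e_0L+(K-A\varepsilon)|D|\ge E_0+(K-3A\varepsilon)|D|\ge E_0+\tfrac K4+\tfrac K2|D| .\qquad∎
$$

Cutting the ring once also gives $E_0\ge e_0L-2A\varepsilon$, so $e_0=\lim E_0/L$.

### 3. Proof of Theorem 1

The case $d(z)=0$ is trivial. Otherwise, apply Lemmas 1 and 2 with $S$ the configurations whose bottom row is $z$, and with $R$ the set of walls of $z$.

Consider a closed diagram. Let $F_j$ be the set of bottom spins flipped by its $j$th event, and let $W_j$ be the set of walls in $D_j$. Write $\partial F$ for the bonds with exactly one end in $F$, and $\triangle$ for the symmetric difference.

At each event of the diagram, all walls in $B_x$ belong to the diagram. Therefore $W_j=W_{j-1}\triangle\,\partial F_j$. Since $W_0=R$ and $W_n=\emptyset$,

$$
\partial(F_1\triangle\cdots\triangle F_n)=R .
$$

Only two sets on the ring have boundary $R$, namely the up spins and the down spins of $z$. Thus $\sum_j|F_j|\ge d(z)$.

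Each event satisfies $C_0|a_j|/K\le(C_0\lambda)^{|F_j|}$. For $F_j=\emptyset$ this follows from $\varepsilon\le K/C_0$, and otherwise from the definition of $\lambda$. The $n$th term of Eq. (A2) is therefore at most $2^{-n}(C_0\lambda)^{d(z)}$. Summing over $n$ proves Eq. (3). ∎

### 4. Two consequences

Let $\psi$ be a unit vector in the window. Equation (3) gives $\langle3^d\rangle\le2(1+3C_0^2\lambda^2)^L$. By Jensen's inequality,

$$
\langle d\rangle\le1+3C_0^2\lambda^2L. \tag{A7}
$$

Next, suppose that $v_x$ connects a row $z$ with $M>0$ to a row $z'$ with $M\le0$ by flipping $j$ spins. Then $d(z)+d(z')+j\ge L$ and $\|P_zv_xP_{z'}\|\le2^rK\lambda^j$. There are at most $2^{L+r}L$ such triples $(z,x,z')$. Applying Eq. (3) to both $z$ and $z'$ yields

$$
4|\langle\psi|PV(1-P)|\psi\rangle|\le4^{r+1}L\,2^LK(C_0\lambda)^L\le K(16C_0\lambda)^L. \tag{A8}
$$

## Appendix B: Derivation of the phase diagram

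### 1. Jump of the magnetization

The function $e_0(U)$ is concave and lies within $\varepsilon/4$ of $-|U|/2$. It therefore attains its maximum at some $U_c\in[-\varepsilon,\varepsilon]$.

We use the following form of the variational principle. For any states with energy $E_0+O(K)$, every limit point of $\langle M\rangle/2L$ is a supergradient of $e_0$ at $U$.

Take an eigenstate in the window. Of its two components under $P$ and $1-P$, normalize one that has weight at least $1/2$. By Eq. (A8), the resulting state has energy $E_0+O(K)$. By Eq. (A7), it has $|\langle M\rangle|/L\ge m_*-4/L$, where $m_*=1-12C_0^2\lambda^2>0$.

It follows that $|e_0'(U)|\ge m_*/2$ wherever the derivative exists. By concavity, all supergradients are at least $m_*/2$ for $U<U_c$ and at most $-m_*/2$ for $U>U_c$. This proves the jump and the bounds on the magnetization.

The same argument shows that, for large $L$, the component with weight at least $1/2$ has the magnetization sign of $U_c-U$. This is the statement used after Theorem 3. Finally, changing each $v'_x$ by at most $\chi$ in norm changes $e_0$ by at most $\chi$. It therefore moves $U_c$ by at most $4\chi/m_*$.

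### 2. Location of the boundary

Let $Y_x$ project onto the configurations with no defect in $B_x$. For any $a>0$,

$$
v_x\ge Y_xv_xY_x-\varepsilon^2/a-(a+\varepsilon)(1-Y_x),\qquad \sum_x(1-Y_x)\le(r+1)H_0 .
$$

Taking $a=K/[4(r+1)]\ge\varepsilon$ gives

$$
H\ge\widetilde H-4(r+1)\varepsilon^2L/K,\qquad \widetilde H=\tfrac K2H_0+\sum_xY_xv_xY_x .
$$

The Hamiltonian $\widetilde H$ conserves the set of defects. It has the form (1) with coupling $K/2$ and range $r+2$, and we take $\delta_r$ small enough for Lemma 2 to apply to it. In the sector with defect set $D\neq\emptyset$, its energy then exceeds its ground-state energy by at least $K/8+[K/4-(r+3)\varepsilon]|D|>0$.

The ground state of $\widetilde H$ is thus defect-free. Its energy density is

$$
e_{\rm dim}(U)=\min\{e_{\rm col}+U/2,\ e_{\rm stag}-U/2\},
$$

where the two limits exist by cutting and joining as in Appendix A. Together with the variational principle, this gives

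$$
e_{\rm dim}-4(r+1)\varepsilon^2/K\le e_0\le e_{\rm dim}.
$$

The function $e_{\rm dim}$ has slopes $\pm1/2$ and its maximum at $U=e_{\rm stag}-e_{\rm col}$. Comparing the maxima of $e_0$ and $e_{\rm dim}$ proves Eq. (4). ∎

### 3. Exact points

In the columnar sector, regard down spins on the top row as particles that cannot be adjacent. The coupling $\Gamma_{\mathrm t}$ creates and removes them, and $\Xi_{\mathrm{tt}}$ makes them hop.

For $\Gamma_{\mathrm t}=0$ we use a known mapping [16]. Deleting one empty site between consecutive particles turns $n$ particles on an open chain into free fermions on $L-n+1$ sites. With $u=\pi n/(L-n)$, the energy density is $-2|\Xi_{\mathrm{tt}}|\sin u/(\pi+u)$. Minimizing over $u\in[0,\pi]$ gives $e_{\rm col}=-2|\Xi_{\mathrm{tt}}\cos x_*|$.

For the last point in Eq. (5), we use the amplitudes $\zeta^n$ familiar from Ref. [17]. Suppose a configuration has $n$ particles and $n_2$ pairs at distance two. It allows $n$ removals, $L-3n+n_2$ additions, and $2(n-n_2)$ hops. Its local energy is

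$$
-\Gamma_{\mathrm t}\big[n/\zeta+\zeta(L-3n+n_2)\big]-2\Xi_{\mathrm{tt}}(n-n_2).
$$

For $\zeta=1/\sqrt2$ and $\Xi_{\mathrm{tt}}=\zeta\Gamma_{\mathrm t}/2>0$, this equals $-\Gamma_{\mathrm t}L/\sqrt2$ for every configuration. A positive eigenvector of a stoquastic Hamiltonian is a ground state, so $e_{\rm col}=-\Gamma_{\mathrm t}/\sqrt2$. Setting $U=-e_{\rm col}$ in the two cases gives Eq. (5).

## Appendix C: Derivation of the bounds on the gap and the dynamics

### 1. Proof of Theorem 3

We use the standard variational bound associated with a bottleneck; see, for example, Ref. [18]. If the lowest level in $\mathcal S$ becomes degenerate, there is nothing to prove. Otherwise, continuity gives a value of $s$ at which its eigenvector $\psi$ has $\langle P\rangle=1/2$.

The unit vector $(2P-1)\psi$ lies in $\mathcal S$ and is orthogonal to $\psi$. Its energy exceeds that of $\psi$ by $-4\operatorname{Re}\langle\psi|PV(1-P)|\psi\rangle$. Equation (A8) completes the proof. ∎

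### 2. Proof of Theorem 4

Let $\mathcal T=\exp[-\tau(H-E_0)]$ with $\tau=4/\varepsilon+1/K\le5/\varepsilon$. Every term of its expansion in the off-diagonal part of $V$ is nonnegative. We can therefore bound $\mathcal T(\sigma,\sigma')$ from below by keeping selected histories.

Write $\sigma=(t,b)$ and $\sigma'=(t',b')$ for the top and bottom rows. Call a bond *bad* if it is a defect in $\sigma$ or in $\sigma'$, and let $\nu$ be the number of bad bonds. We keep the histories with the following three stages.

1. On the rungs with $b_i=\uparrow$, change $t_i$ into $t'_i$. Perform all upward flips in a time $1/\varepsilon$, and then all downward flips in a time $1/\varepsilon$.
2. In a time $1/K$, flip the bottom spins with $b_i\ne b'_i$. Also flip the top spins with $t_i\ne t'_i$ on the rungs where $b_i=b'_i=\downarrow$.
3. On the rungs with $b_i=\downarrow$ and $b'_i=\uparrow$, change $t_i$ into $t'_i$ as in stage 1.

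Only bad bonds can be defects during stages 1 and 3. Indeed, any other bond either is untouched in that stage or has both bottom spins up. In the latter case, neither $t$ nor $t'$ has two down spins on the bond, and the order of the flips prevents such a pair from appearing. Hence $H_0\le5\nu$ in these stages, while $H_0\le5L$ in stage 2.

Stages 1 and 3 contain at most $L$ flips in total. Each has weight at least $\theta$ after integration over its time. Stage 2 flips at most one spin per rung, so it uses at most $n_*=L$ moves, each of weight at least $\theta\varepsilon/K$.

Under the additional hypothesis we can use fewer moves. Between consecutive bad bonds, stage 2 flips either nothing or an entire row. Flipping these spins in pairs requires at most $n_*=(L+\nu)/2$ moves.

The diagonal part of $V-E_0$ is at most $2\varepsilon L$. In both cases we obtain

$$
\mathcal T(\sigma,\sigma')\ge\theta^L(\theta\varepsilon/K)^{n_*}\exp(-15L-20K\nu/\varepsilon). \tag{C1}
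$$

Let $\psi>0$ be the normalized ground state and $\varphi$ a real normalized first excited state. Define

$$
\mu(\sigma,\sigma')=\tfrac12\big[\varphi(\sigma)\psi(\sigma')-\psi(\sigma)\varphi(\sigma')\big]^2 .
$$

This is a probability distribution, and both of its marginals equal $(\varphi^2+\psi^2)/2$. Expanding the square and using the eigenvalue equations gives

$$
\tau\Delta\ge1-\exp(-\tau\Delta)=\sum_{\sigma,\sigma'}\frac{\mathcal T(\sigma,\sigma')\,\mu(\sigma,\sigma')}{\psi(\sigma)\psi(\sigma')}\ge\sum_{\sigma,\sigma'}\mathcal T(\sigma,\sigma')\,\mu(\sigma,\sigma'). \tag{C2}
$$

We may assume $\Delta\le\varepsilon L$, since otherwise the claim is immediate. Because $E_0\le\varepsilon L$ and $\|V\|\le\varepsilon L$,

$$
\mathbb E_\mu\nu\le\langle H_0\rangle_\psi+\langle H_0\rangle_\varphi\le5\varepsilon L/K .
$$

Insert Eq. (C1) into Eq. (C2) and apply Jensen's inequality. For $n_*=L$ this gives

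$$
\Delta\ge\frac\varepsilon5\big(\theta^2\varepsilon/K\big)^L\exp(-115L).
$$

For $n_*=(L+\nu)/2$, the factor $(\theta\varepsilon/K)^L$ coming from stage 2 is replaced by

$$
(\theta\varepsilon/K)^{L/2+5\varepsilon L/2K}\ge(\theta\varepsilon/K)^{L/2}\,\theta^{5L/2}\exp(-L).
$$

This proves both bounds. ∎

### 3. Proof of Eq. (7)

We have $\dot p=\operatorname{Tr}\rho\,\mathcal G$, where

$$
\mathcal G=i[V,P]+\sum_a\Big(J_a^\dagger PJ_a-\tfrac12\{J_a^\dagger J_a,P\}\Big),\qquad\|\mathcal G\|\le(\varepsilon+2\gamma)L .
$$

Changing $r$ rungs cannot change the sign of $M$ when $|M|>2r$. Thus $\mathcal G=P_{\rm mid}\mathcal GP_{\rm mid}$, where $P_{\rm mid}$ projects onto $|M|\le2r$.

The triangle inequality in the Hilbert-Schmidt norm gives $\operatorname{Tr}\rho P_{\rm mid}\le2q+2\|P_{\rm mid}\Pi\|^2$. Every row with $|M|\le2r$ has $d\ge L/2-r$, so Theorem 1 gives $\|P_{\rm mid}\Pi\|^2\le2^L(C_0\lambda)^{L-2r}$. Integration over time yields Eq. (7). ∎

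## Appendix D: Construction of the inhomogeneous path

Choose an odd $m$ with $hm\ge2K+h$, and let $L\ge2m+2$. Let $\sigma^\ell$ have top spins $Z_{\mathrm t,i}=(-1)^i$, with bottom spins down exactly on the rungs $1,\dots,\ell$. We use the sequence

$$
\ell=0,\ m,\ m+2,\ \dots,\ L-m,\ L .
$$

The first configuration is columnar and the last is staggered. All others have $H_0=2$. Any configuration with a defect has $H_0\ge2$, because walls occur in pairs.

Apply longitudinal fields that cost $h$ for each spin differing from $\sigma^\ell$. For the intermediate values of $\ell$, every defect-free configuration differs from $\sigma^\ell$ in at least $m$ spins. So for every $\ell$ in the sequence, $\sigma^\ell$ is the unique ground state, with gap at least $h$.

To pass from $\ell$ to the next value $\ell'$, let $I$ be the set of bottom spins $\ell+1,\dots,\ell'$. It has at most $m$ elements. Switch on the field $-(h/2m)\sum_{i\in I}X_{\mathrm b,i}$, interpolate linearly between the two sets of longitudinal fields, and switch the transverse field off.

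The spins outside $I$ are conserved, so the Hamiltonian is block diagonal. Its diagonal part is

$$
\mathcal E=KH_0+hn_{\rm out}+f,
$$

where $n_{\rm out}$ counts disagreements with $\sigma^\ell$ outside $I$, and $f$ is an affine function of the magnetization in $I$. The minimum $f_*$ of $f$ is attained with $I$ all up or all down. Hence

$$
\mathcal E_*:=\min\{\mathcal E(\sigma^\ell),\mathcal E(\sigma^{\ell'})\}\le2K+f_* .
$$

Every configuration with $n_{\rm out}\ge1$ has $\mathcal E\ge\mathcal E_*+h$, as the following cases show.

- If it has a defect, then $\mathcal E\ge2K+h+f_*$.
- If it is columnar, then either $n_{\rm out}\ge m$, or $\ell=0$ and $\mathcal E\ge\mathcal E(\sigma^0)+h$.
- If it is staggered, then either $n_{\rm out}\ge m$, or $\ell'=L$ and $\mathcal E\ge\mathcal E(\sigma^L)+h$.

The transverse field has norm at most $h/2$, and the ground-state energy is at most $\mathcal E_*$. All blocks with $n_{\rm out}\ge1$ therefore lie at least $h/2$ above the ground state.

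Up to constants, the block $n_{\rm out}=0$ follows one of three continuous matrix paths, corresponding to the first step, an intermediate step, or the last step. None of them depends on $L$. The lowest eigenvalue is simple at the ends of each path, and it is simple in between by the Perron-Frobenius theorem. Compactness gives a positive gap independent of $L$, which proves Theorem 5. ∎
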